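\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sr}{\sqrt\rho\,}
\newcommand{\so}{\sqrt{\rho_0}\,}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{On the Optimal Decay of the Density for Strong Solutions to the Cauchy Problem of the 2D Full Compressible Navier--Stokes System with Vacuum}
\author{Claude}
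\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a density of finite mass must decay for the two-dimensional full compressible Navier--Stokes system to be locally well posed. Let $0\le\rho_0\in L^1\cap W^{1,q}$, $q>2$. We prove that a local strong solution exists for all data with $\na u_0\in L^2$, $\te_0\ge0$ and $\so\te_0\in L^2$ if and only if the mass outside the disc of radius $r$ is $O(\log^{-2}r)$. In that case the solution is unique, and no compatibility condition is needed. Earlier results required power weights on the density and on its gradient. Just beyond the threshold there are smooth velocities of finite energy for which no strong solution exists on any time interval.
\end{abstract}

\textbf{Keywords}: full compressible Navier--Stokes system; far-field vacuum; optimal decay; local well-posedness; non-existence

\section{Introduction}
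A viscous, heat-conducting ideal gas in the plane is described by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0,\\
c_v[(\rho\te)_t+\dv(\rho u\te)]-\kappa\Delta\te=F(\na u)-P\dv u .
\end{cases}
\end{equation}
Here $\rho$, $u$ and $\te$ are the density, velocity and temperature, $P=R\rho\te$ is the pressure, and $F(\na u)=\frac\mu2|\na u+(\na u)^{\rm tr}|^2+\lambda(\dv u)^2$. The coefficients are constants with
\[
\mu>0,\qquad \mu+\lambda\ge0,\qquad R,\,c_v,\,\kappa>0 .
\]
We prescribe
\begin{equation}\label{data}
(\rho,\sr u,\sr\te)|_{t=0}=(\rho_0,\so u_0,\so\te_0)\quad\text{in }\R^2,
\end{equation}
where $\rho_0$ has finite mass, so that the far field is a vacuum.

For positive densities, local solvability goes back to Nash \cite{Na}. Cho and Kim \cite{CK} allowed vacuum in three dimensions under compatibility conditions on the data. These were later relaxed or removed in \cite{GL,Hu} for barotropic flows and in \cite{LXZ,LZ} for heat-conducting ones. In the plane a function is not controlled in any $L^p$ space by the $L^2$ norm of its gradient. Li and Liang \cite{LL} overcame this in the barotropic case by assuming
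\begin{equation}\label{old}
\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad \bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2),\quad a>1,\ \eta_0>0 .
\end{equation}
Power weights were then used for heat-conducting flows by Liang and Shuai \cite{LiS} and by Chen and Zhong \cite{CZ}.

The result closest to ours is due to X. Wang \cite{W}. It gives a unique local strong solution of \eqref{ns} under \eqref{old}, provided that $\so u_0,\so\te_0,\na\te_0\in L^2$, $\na u_0\in H^1$, and
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+R\na(\rho_0\te_0)\in\so L^2 .
\end{equation}
Recently, global solutions were obtained by Fan, Song and Wang \cite{FSW} for small energy, and by Lei and Song \cite{LS} for large bulk viscosity, the latter without \eqref{comp}. Both papers assume \eqref{old}.

Our purpose is to find the decay that is really needed. We write $\|\cdot\|_p$ for the $L^p$ norm, $B_1$ for the unit disc, and
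\[
D^1=\{f\in H^1_{\rm loc}:\na f\in L^2\},\qquad \|f\|_*=\|\na f\|_2+\|f\|_{L^2(B_1)} .
\]
The decay of a function $h\ge0$ is measured by
\[
[h]_b=\sup_{L\ge1}L^b\int_{\{\ell\ge L\}}h\,dx,\qquad \ell(x)=\log(e+|x|).
\]
Thus $[h]_b<\infty$ means that $h\in L^1$ and $\int_{|x|>r}h\,dx=O(\log^{-b}r)$. The material derivative is $\dot f=f_t+u\cdot\na f$. For non-smooth solutions $\rho\dot f$ stands for $(\rho f)_t+\dv(\rho uf)$, and $\sr\dot f$ is the function which vanishes on the vacuum and whose product with $\sqrt\rho$ is $\rho\dot f$. Throughout, $q\in(2,\infty)$ is fixed.

\begin{definition}\label{def}
A triple $(\rho\ge0,u,\te\ge0)$ is a strong solution on $[0,T]$ if every term of \eqref{ns} is locally integrable in $\R^2\times(0,T)$, the equations hold almost everywhere, and
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];L^1)\cap L^\infty(0,T;W^{1,q}),\quad \sr u,\ \sr\te\in C([0,T];L^2),\\
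\na u\in L^\infty(0,T;L^2)\cap L^1(0,T;L^\infty),\quad \sqrt t\,\na u,\ \sqrt t\,P\in L^2(0,T;L^\infty),\\
\sqrt t\,\sr\dot\te,\ \sqrt t\,\na^2\te\in L^2(0,T;L^2),\\
\|\sr\dot u\|_2^2+\|\na\te\|_2^2\le\delta(t)\ \text{ for some nonincreasing }\delta\in L^1(0,T).
\end{cases}
\end{equation}
\end{definition}

The first theorem gives local well-posedness.

\begin{theorem}\label{th1}
Let $0\le\rho_0\in W^{1,q}$, $\rho_0\not\equiv0$, and suppose that $[\rho_0]_2<\infty$, that is,
\begin{equation}\label{tail}
\int_{|x|>r}\rho_0\,dx=O(\log^{-2}r)\quad\text{as }r\to\infty .
\end{equation}
Let $u_0\in D^1$, $\te_0\ge0$ and $\so\te_0\in L^2$. Then \eqref{ns}, \eqref{data} has a unique strong solution on some interval $[0,T^*]$. The time $T^*>0$ depends only on the coefficients, on $q$, and on an upper bound for
\[
\|\rho_0\|_{W^{1,q}}+[\rho_0]_2+\|\rho_0\|_1^{-1}+\|u_0\|_*+\|\so\te_0\|_2 .
\]
Moreover, $[\rho(t)]_2$ is bounded, $\sqrt t\,\na\dot u\in L^2(0,T^*;L^2)$ and $\sqrt t\,\ell^{-1/2}\na^2u\in L^2(0,T^*;L^q)$.
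\end{theorem}

The second theorem shows that \eqref{tail} cannot be weakened.

\begin{theorem}\label{th2}
Let $0\le\rho_0\in W^{1,q}$ satisfy $[\rho_0]_1<\infty$ and $[\rho_0]_2=\infty$. There is a smooth $u_0$, with $\so u_0\in L^2$ and $\na u_0\in H^k$ for all $k$, such that \eqref{ns}, \eqref{data} has no strong solution on $[0,T]$, whatever $\te_0$ and $T>0$ are.
\end{theorem}

\begin{corollary}\label{cor}
Let $0\le\rho_0\in L^1\cap W^{1,q}$, $\rho_0\not\equiv0$. A local strong solution exists for every $u_0\in D^1$ and every $\te_0\ge0$ with $\so\te_0\in L^2$ if and only if \eqref{tail} holds.
\end{corollary}

\begin{remark}
Compared with \cite{W}, Theorem \ref{th1} replaces the power weight on $\rho_0$ by \eqref{tail} and puts no weight on $\na\rho_0$. It also drops \eqref{comp} and asks for one derivative less of $u_0$ and of $\te_0$. For example, let
\[
\rho_0=(e+|x|^2)^{-1}\log^{-1-b}(e+|x|^2),
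\]
which has no moment of positive order. Theorem \ref{th1} applies if $b\ge2$, and Theorem \ref{th2} applies if $1\le b<2$.
\end{remark}

\begin{remark}
By uniqueness, the values of $u$ and $\te$ at infinity cannot be prescribed. Under \eqref{old} they are computed in \cite{LS}; see also \cite{FSW}. If $\te_0\ge1$ on $\{\rho_0>0\}$, the approximate temperatures of Subsection \ref{s32} can be taken at least $1$ initially, and the minimum principle gives $\te\ge c>0$ on $\R^2\times(0,T^*)$. Hence the property $\te\in L^2_tL^{q_2}_x$, $q_2<\infty$, stated in \cite{W} can hold in general only after the far-field value is subtracted.
\end{remark}

\begin{remark}
If $[\rho_0]_1=\infty$, then some $u_0\in D^1$ have infinite kinetic energy, and this is the obstruction used in Corollary \ref{cor}. For such densities we do not decide solvability in the smaller class $\so u_0\in L^2$. Nor do we extend the blowup criterion of \cite{W} to the class \eqref{tail}.
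\end{remark}

We describe the main steps. Condition \eqref{tail} is exactly what gives $D^1\subset L^4(\rho_0dx)$. The exponent $4$ appears because friction raises the temperature to the order of $|u|^2$, while $\sr\te$ must stay in $L^2$. At this threshold the heating term $\int\te F(\na u)dx$ is as large as the dissipation, and a weighted bound for $\na u$ such as that of \cite{W} no longer makes it a lower-order term.

We therefore estimate the square of the total energy, which requires control of $\int|u|^2|\na u|^2dx$. Testing the momentum equation with $|u|^2u$ is a familiar device (see \cite{Ho,FWZ}), but the resulting form is pointwise positive only if $\lambda/\mu$ is not too large. Our observation is that in two dimensions the fundamental solution of the Lam\'e system differs from a multiple of the Newtonian kernel by a \emph{bounded} kernel. So $u=v+w$, where $\Delta v$ is a multiple of $\rho\dot u$ and $w$ is of lower order in $L^\infty$. This gives the required positivity for all viscosities (Lemma \ref{l4}).

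For Theorem \ref{th2} we give a velocity of size $V$ to a mass $m$ located where $\ell\approx L$. The gas keeps this velocity for a time of order $mV^2$, and meanwhile dissipates energy at a rate of at least $cV^2/L$. If $mL^2$ is large, the heat so produced is incompatible with $\sr\te\in L^\infty_tL^2_x$ and $\na\te\in L^2_tL^2_x$.

Section \ref{s2} contains the functional inequalities. Theorem \ref{th1} is proved in Section \ref{s3}, and Theorem \ref{th2} and Corollary \ref{cor} in Section \ref{s4}.

\section{Preliminaries}\label{s2}
We approximate the plane by the tori $\mathbb T_n=[-n,n]^2$, $n=2,4,8,\dots$. In this section the domain is $\R^2$ or $\mathbb T_n$. On $\R^2$ we put $r=|x|$, and on $\mathbb T_n$ we put $r=\min\{|x|,n\}$. In both cases $\ell=\log(e+r)$. All constants are independent of $n$; this includes those of the usual Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities. Recall that $C_c^\infty(\R^2)$ is dense in $(D^1,\|\cdot\|_*)$.

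The approximate solutions are provided by the next lemma, which is \cite[Proposition 1.1 and Theorem 1.1]{JO}. Smoothness follows from parabolic regularity, and $\te>0$ from the minimum principle.

\begin{lemma}\label{ljo}
For smooth data on $\mathbb T_n$ with $\rho_0,\te_0>0$, system \eqref{ns} has a unique smooth solution with $\rho,\te>0$ on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\int_0^{T_{\max}}\|\na u\|_\infty dt=\infty$.
\end{lemma}

The following is an endpoint form of the weighted inequality of Lions \cite[Theorem B.1]{Li}. For radial functions it is a Hardy inequality of Bradley's type \cite{Br}.

\begin{lemma}\label{lh}
For $2\le p<\infty$, $h\ge0$ and $f\in D^1$,
\begin{gather}
\int h|f|^pdx\le C(p)\big([h]_{p/2}+\|h\|_2\big)\|f\|_*^p,\label{hs}\\
|f|\le C(q)\,\ell^{1/2}\big(\|f\|_*+\|\na f\|_q\big).\label{pt}
\end{gather}
\end{lemma}
\begin{proof}
Let $A_0=[-1,1]^2$ and $A_j=[-2^j,2^j]^2\setminus[-2^{j-1},2^{j-1}]^2$, and let $f_j$ be the mean of $f$ on $A_j$. Put $d_0=\|f\|_{H^1(A_0)}$, $d_j=\|\na f\|_{L^2(A_j)}$ for $j\ge1$, and $H=[h]_{p/2}+\|h\|_2$. Then
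\[
\sum_jd_j^2\le C\|f\|_*^2,\qquad |f_j|\le C\sum_{i\le j}d_i,\qquad \sum_{i\ge j}\int_{A_i}h\,dx\le CH(1+j)^{-p/2}.
\]
Trudinger's inequality \cite{Tr} and scaling give $\|f-f_j\|_{L^s(A_j)}\le C\sqrt s\,4^{j/s}d_j$ for $s\ge2$. Applying H\"older's inequality with the exponent $\sigma=2+j$, we get
\[
\int_{A_j}h|f-f_j|^pdx\le C\|h\|_{L^1(A_j)}^{1-2/\sigma}\|h\|_2^{2/\sigma}\sigma^{p/2}d_j^p\le CHd_j^p .
\]
For the means, let $e_k^2$ be the sum of $d_j^2$ over $2^k\le j+1<2^{k+1}$. For such $j$ we have $|f_j|\le C\sum_{i\le k}2^{i/2}e_i$. Hence, by Young's convolution inequality,
\[
\sum_j|f_j|^p\int_{A_j}h\,dx\le CH\sum_k\Big(\sum_{i\le k}2^{(i-k)/2}e_i\Big)^p\le CH\|f\|_*^p .
\]
This proves \eqref{hs}. To get \eqref{pt}, take $p=2$, let $h$ be the indicator of a unit disc, and use Morrey's inequality.
\end{proof}

For $N\ge1$, let $\cR(N)$ be the set of $\rho\ge0$ with $\|\rho\|_{W^{1,q}}+[\rho]_2\le N$ and $\int\rho\,dx\ge1/N$. Set
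\[
\alpha=1-\frac2q,\qquad \beta=\frac{2\alpha}{2+\alpha}\in(0,1).
\]

\begin{lemma}\label{ld}
There is $s>\max\{4,q\}$ such that, for $\rho\in\cR(N)$, $f\in D^1$ and $L\ge1$,
\begin{gather}
\|\rho\|_{C^\alpha}\le C,\qquad \rho\le C\ell^{-\beta},\label{dec}\\
\|\rho^{1/4}f\|_4+\|\rho f\|_s\le C\|f\|_*,\qquad \int_{\{\ell\ge L\}}\rho f^2dx\le CL^{-1}\|f\|_*^2,\label{sob}\\
C^{-1}\|f\|_*\le\|\na f\|_2+\|\sr f\|_2\le C\|f\|_*,\label{poi}
\end{gather}
where $C=C(N,q)$.
\end{lemma}
\begin{proof}
The H\"older bound is Morrey's inequality. It gives $\rho\ge\rho(x)/2$ on a disc about $x$ of radius $c\rho(x)^{1/\alpha}\le1$. Hence $\rho(x)^{1+2/\alpha}\le C\ell(x)^{-2}$, which is \eqref{dec}.

The bound for $\rho^{1/4}f$ is \eqref{hs} with $p=4$. The last bound in \eqref{sob} follows from it by the Cauchy--Schwarz inequality. By \eqref{dec}, $[\rho^s]_{2+\beta(s-1)}\le C$, so \eqref{hs} bounds $\|\rho f\|_s$ whenever $s/2\le2+\beta(s-1)$. This condition holds strictly at $s=4$. It also holds strictly at $s=q$, where the difference of the two sides is $q(q+2)/(6q-4)$. So $s$ can be chosen as stated.

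Finally, $\{\ell<2N\}$ carries a mass of at least $1/(2N)$. Poincar\'e's inequality on a square containing this set gives the first half of \eqref{poi}. The second half is contained in \eqref{sob}.
\end{proof}

We shall use the cutoff $\phi_L=\min\{1,(2\ell/L-1)_+\}$. Testing the continuity equation with $\phi_L$ for $L\ge2$, and using conservation of mass for $L\le2$, we find
\begin{equation}\label{prop}
[\rho(t)]_2\le4[\rho_0]_2+2\int_0^t\|\rho u\|_1d\tau .
\end{equation}

Next, put $\nu=2\mu+\lambda$ and
\begin{gather*}
G=\nu\dv u-P,\qquad \omega=\partial_1u^2-\partial_2u^1,\qquad g=|\na u|^2+P^2,\\
\cT=\mu\na u+((\mu+\lambda)\dv u-P)I,\qquad Q=F(\na u)-P\dv u .
\end{gather*}
With $\na^\perp=(-\partial_2,\partial_1)$, the last two equations of \eqref{ns} become
\begin{equation}\label{eq}
\rho\dot u=\dv\cT=\na G+\mu\na^\perp\omega,\qquad c_v\rho\dot\te=\kappa\Delta\te+Q .
\end{equation}
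Consequently, for $1<p<\infty$,
\begin{equation}\label{cz}
\|\na G\|_p+\|\na\omega\|_p\le C\|\rho\dot u\|_p,\qquad \|\na u\|_p\le C(\|G\|_p+\|\omega\|_p+\|P\|_p).
\end{equation}
We also write
\[
D=1+\|\sr\dot u\|_2^2+\|\na\te\|_2^2 .
\]
The next lemma takes the place of the weighted estimate for $\na u$ in \cite{W}. It concerns one fixed time and uses only the first equation of \eqref{eq}.

\begin{lemma}\label{lg}
Let $\rho\in\cR(N)$ and $\|\na u\|_2^2+\|\sr\te\|_2^2\le M$. There are $\ve=\ve(q)\in(0,1/2]$ and $C=C(N,M)$ such that
\begin{equation}\label{g1}
\|g\|_2+[P^2]_1\le CD^{1-\ve},\qquad [g]_1\le C\|\sr\dot u\|_2^2+CD^{1-\ve}.
\end{equation}
In particular, for $f\in D^1$,
\begin{equation}\label{g2}
\int P^2f^2dx\le CD^{1-\ve}\|f\|_*^2,\qquad \int gf^2dx\le C\big(\|\sr\dot u\|_2^2+D^{1-\ve}\big)\|f\|_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{poi}, $\|\te\|_*^2\le CD$. Interpolation between $\|P\|_2\le C$ and $\|P\|_s\le CD^{1/2}$ gives $\|P\|_4^2\le CD^{1-\ve}$. By \eqref{cz} and the Gagliardo--Nirenberg inequality, $\|G\|_4^2+\|\omega\|_4^2\le CD^{1/2}$. These two bounds control $\|g\|_2$. By \eqref{dec} and \eqref{sob},
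\[
\int_{\{\ell\ge L\}}P^2dx\le CL^{-\beta}\min\{1,D/L\}\le CL^{-1}D^{1-\beta}.
\]

It remains to bound $\mathcal I=\int\phi_L|\na u|^2dx$ for $L\ge4$. Regard $\phi=\phi_L$ as a function of $r$, and let $\bar u(r)$ be the mean of $u$ on the circle of radius $r$. Define
\[
\varphi=\phi u-\int_0^r\phi'(\sigma)\bar u(\sigma)\,d\sigma,\qquad\text{so that}\qquad \na\varphi=\phi\na u+(u-\bar u)\otimes\na\phi .
\]
Since $r\phi'\le2/L$, Wirtinger's inequality on circles shows that the last term is at most $C/L$ in $L^2$. Also $\varphi=0$ on $\{\ell\le L/2\}\supset B_1$. Therefore \eqref{sob} gives $\|\sr\varphi\|_2^2\le CL^{-1}(\mathcal I+L^{-2})$. Testing $\dv\cT=\rho\dot u$ with $\varphi\in D^1$, we obtain
\[
\frac\mu2\,\mathcal I\le C\int\phi P^2dx+\frac CL+C\|\sr\dot u\|_2L^{-1/2}(\mathcal I+L^{-2})^{1/2}.
\]
Hence $L\,\mathcal I\le C(1+[P^2]_1+\|\sr\dot u\|_2^2)$. This proves \eqref{g1}, and \eqref{g2} follows from \eqref{hs}.
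\end{proof}

Lastly, we recall some standard facts on Lagrangian coordinates in $\R^2$. Suppose that $\na u\in L^1(0,T;L^\infty)$ and $u\in L^\infty(0,T;L^2(B_1))$. The latter bound holds for strong solutions, by Poincar\'e's inequality and conservation of mass. The flow $X(y,t)$ of $u$ is then uniformly bi-Lipschitz in $y$, it satisfies $|X|\le C(1+|y|)$, and $\|\na X-I\|_\infty\to0$ as $t\to0$. Put
\[
J=\det\na X,\qquad A=(\na X)^{-1},\qquad U=u\circ X,\qquad \Theta=\te\circ X .
\]
Then $J\,\rho\circ X=\rho_0$ and $\rho_0(f\circ X)_t=J(\rho\dot f)\circ X$, and \eqref{eq} reads
\begin{equation}\label{lag}
\begin{cases}
\rho_0U_t=\dv\big(J[\mu\na UA+(\mu+\lambda)\tr(\na UA)I]A^{\rm tr}-R\rho_0\Theta A^{\rm tr}\big),\\
c_v\rho_0\Theta_t=\kappa\dv(JAA^{\rm tr}\na\Theta)+JF(\na UA)-R\rho_0\Theta\tr(\na UA).
\end{cases}
\end{equation}
The map $f\mapsto J^{1/2}f\circ X$ is unitary on $L^2$ and strongly continuous in $t$. It sends $\sr f$ to $\so f\circ X$.

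\section{Proof of Theorem \ref{th1}}\label{s3}
We derive estimates on $\mathbb T_n$ that do not depend on $n$ or on a lower bound for the density. We then let $n\to\infty$, and finally prove uniqueness.

\subsection{Uniform a priori estimates}
Let $(\rho,u,\te)$ be a solution given by Lemma \ref{ljo}, and put
\[
Y=\|\na u\|_2^2+\int\rho(\te^2+|u|^4)dx,\qquad D_1=\|\na\dot u\|_2^2+\|\sr\dot\te\|_2^2,\qquad Z=D+D_1^{1/2}.
\]

\begin{proposition}\label{pr}
Suppose that $\rho_0\in\cR(N)$ and $\|u_0\|_*+\|\so\te_0\|_2\le N$. There are $T^*,C>0$, depending only on $N$, $q$ and the coefficients, such that $T_{\max}>T^*$, $\rho(t)\in\cR(8N)$ on $[0,T^*]$, and
\begin{gather*}
\sup_{[0,T^*]}Y+\int_0^{T^*}\Big(\sup_{[t,T^*]}D+tZ^2+\|\na u\|_\infty\Big)dt\le C,\\
\|\na u\|_\infty+\|P\|_\infty+\|\ell^{-1/2}\na^2u\|_q+\|\na^2\te\|_2+\|\dot u\|_*\le CZ .
\end{gather*}
\end{proposition}

In the next four lemmas we assume, for some $T\le1$ with $T<T_{\max}$, that
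\begin{equation}\label{boot}
\rho(t)\in\cR(8N),\qquad Y(t)\le M\qquad(0\le t\le T).
\end{equation}
The constants $c_0,C_0$ depend only on $N$, $q$ and the coefficients, whereas $c,C$ may also depend on $M$. Note that $\|u\|_*\le C$ and $\|\te\|_*^2\le CD$. The following lemma is the main step.

\begin{lemma}\label{l4}
With $\ve$ as in Lemma \ref{lg},
\begin{equation}\label{u4}
\ddt\int\rho|u|^4dx+c_0\int|u|^2g\,dx\le CD^{1-\ve/2}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1. Splitting the velocity.} Let $\mathbb Q=\na\Delta^{-1}\dv$ and $\bar\mu^{-1}=(\mu^{-1}+\nu^{-1})/2$. Solving the momentum equation for $u$ gives $u=v+w$, where
\[
\bar\mu\Delta v=\rho\dot u,\qquad w=\tfrac12(\mu^{-1}-\nu^{-1})(I-2\mathbb Q)\Delta^{-1}(\rho\dot u)+\nu^{-1}\na\Delta^{-1}P .
\]
(Splitting off the pressure term is a device of \cite{SWZ}.) Since $\rho\dot u=\dv\cT$, we have $\|\na v\|_2\le C$.

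In the plane the kernel of $(I-2\mathbb Q)\Delta^{-1}$ is
\[
(I\Delta-2\na^2)\frac{|x|^2\log|x|}{8\pi}=\frac1{4\pi}\Big(I-\frac{2x\otimes x}{|x|^2}\Big),
\]
in which the logarithms have cancelled. On a fixed torus the kernel is smooth away from the origin, and near the origin it differs from this one by a smooth function. By scaling, the kernel $K$ on $\mathbb T_n$ satisfies $|K|\le C$ and $|\na K|\le C/|x|$. In the same way, the kernel $\Gamma$ of $\Delta^{-1}$ on $\mathbb T_n$ satisfies
\begin{equation}\label{green}
\Big|\Gamma(x)-\frac1{2\pi}\log\frac{|x|}n\Big|\le C,\qquad |\na\Gamma(x)|\le\frac C{|x|}.
\end{equation}

For $L\ge1$ let $\chi=\min\{1,(L+1-\ell)_+\}$. Then $\|\na\chi\|_2\le C$, and the support of $\chi$ has area at most $Ce^{2L}$. Write
\[
\rho\dot u=\dv(\chi\cT)-\cT\na\chi+(1-\chi)\rho\dot u .
\]
In the first term we move the derivative onto $K$ and separate the distances below and above $1$. In the last term we use $\int_{\{\ell\ge L\}}\rho\,dx\le CL^{-2}$. This gives
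\[
\|K*(\rho\dot u)\|_\infty\le C\|\cT\|_4+CL^{1/2}\|\cT\|_2+CL^{-1}D^{1/2}.
\]
Also $\|\na\Delta^{-1}P\|_\infty\le C(\|P\|_1+\|P\|_4)$. Taking $L=D^{1/3}$ and using \eqref{g1}, we get
\begin{equation}\label{w}
\|w\|_\infty^2\le CD^{1-\ve}.
\end{equation}

\emph{Step 2. Two energy inequalities.} Let $\Phi(u)=|u|^2u$, so that $\Phi'(u)\ge|u|^2I$. Then
\[
\frac14\ddt\int\rho|u|^4dx=\int\bar\mu\Delta v\cdot\Phi(u)dx=-\bar\mu\int\partial_iv\cdot\Phi'(u)(\partial_iv+\partial_iw)dx .
\]
Integrate by parts in the term containing $\partial_iw$, and use $\bar\mu\Delta v=\rho\dot u$ again. That term is then bounded by
\[
C\|w\|_\infty\int\big(\rho|\dot u||u|^2+|u||\na u||\na v|\big)dx\le\mathcal E:=C\|w\|_\infty\big(D^{1/2}+\||u|\na u\|_2\big).
\]
Therefore
\begin{equation}\label{a1}
\frac14\ddt\int\rho|u|^4dx+\bar\mu\int|u|^2|\na v|^2dx\le\mathcal E .
\end{equation}
Next, test $\dv\cT=\rho\dot u$ with $|u|^2w$. Since
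\[
\cT:\na w=\cT:(\na u-\na v)\ge\tfrac\mu2|\na u|^2-C_0(|\na v|^2+P^2),
\]
we obtain
\begin{equation}\label{a2}
\int|u|^2|\na u|^2dx\le C_0\int|u|^2(|\na v|^2+P^2)dx+C\mathcal E .
\end{equation}
By \eqref{g2}, $\int|u|^2P^2dx\le CD^{1-\ve}$. Now \eqref{u4} follows from \eqref{w}--\eqref{a2} and Young's inequality.
\end{proof}

\begin{lemma}\label{l1}
For $0\le t\le T$,
\begin{equation}\label{first}
Y(t)+\int_0^tD\,d\tau\le C_0+Ct .
\end{equation}
\end{lemma}
\begin{proof}
The total energy $E=c_v\te+|u|^2/2$ satisfies $\rho\dot E=\kappa\Delta\te+\dv(\mathcal Su)$, where $\mathcal S$ is the stress tensor and $|\mathcal S|^2\le C_0g$. Multiplying by $E$ gives
\begin{equation}\label{b1}
\ddt\int\rho E^2dx+c_v\kappa\|\na\te\|_2^2\le C_0\int|u|^2g\,dx .
\end{equation}
Since $\dot P=R\rho\dot\te-P\dv u$, we have
\[
\nu\dv\dot u=\dot G+\frac{R\kappa}{c_v}\Delta\te+O(g),\qquad \partial_1\dot u^2-\partial_2\dot u^1=\dot\omega+O(g).
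\]
Multiply $\rho\dot u=\na G+\mu\na^\perp\omega$ by $\dot u$, and use \eqref{cz} and \eqref{g1}. The result is
\begin{equation}\label{b2}
\begin{aligned}
\ddt\int\Big(\frac{G^2}\nu+\mu\omega^2\Big)dx+\|\sr\dot u\|_2^2&\le C_0\|\na\te\|_2^2+C_0(\|G\|_2+\|\omega\|_2)\|g\|_2\\
&\le C_0\|\na\te\|_2^2+CD^{1-\ve}.
\end{aligned}
\end{equation}
Add to \eqref{b2} a large multiple of \eqref{b1}, and then a still larger multiple of \eqref{u4}. Both multiples are independent of $M$. We obtain a function $\tilde Y$ with $c_0Y\le\tilde Y\le C_0Y$ and
\[
\tilde Y'+2c_0D\le CD^{1-\ve/2}\le c_0D+C .
\]
By \eqref{sob}, $Y(0)\le C_0$. Integration in time gives \eqref{first}.
\end{proof}

\begin{lemma}\label{l2}
We have $\|\na\te\|_{H^1}+\|\dot u\|_*\le CZ$, and
\begin{equation}\label{second}
\sup_{[0,T]}tD+\int_0^T\Big(\sup_{[t,T]}D+tZ^2\Big)dt\le C .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq}, \eqref{g1} and \eqref{poi}. Following Hoff \cite{Ho}, apply $\partial_t+\dv(u\,\cdot)$ to the momentum equation. This gives
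\[
\rho\ddot u=\dv\big(\mu\na\dot u+((\mu+\lambda)\dv\dot u-R\rho\dot\te)I+O(g)\big),
\]
and hence
\begin{equation}\label{c1}
\ddt\|\sr\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le C\int\rho^2\dot\te^2dx+CD^2 .
\end{equation}

Next, multiply the temperature equation by $\dot\te$. We use
\[
\int Q\dot\te\,dx=\ddt\int Q\te\,dx-\int\te(\dot Q+Q\dv u)dx,\qquad |\dot Q+Q\dv u|\le C\sqrt g\,(|\na\dot u|+\rho|\dot\te|+g).
\]
By \eqref{g2}, $\|\te\sqrt g\|_2\le CD$. Also $\int|\na u||\na\te|^2dx\le CD^{1/2}Z$. Thus
\begin{equation}\label{c2}
\ddt\Big(\frac\kappa2\|\na\te\|_2^2-\int Q\te\,dx\Big)+c_v\|\sr\dot\te\|_2^2\le CDZ .
\end{equation}

As in \cite{W}, we also test with a multiplier carrying the factor $\rho^2$, here $\rho^2\dot\te$. This gives
\begin{equation}\label{c3}
\begin{aligned}
\frac\kappa2\ddt\int\rho^2|\na\te|^2dx+c_v\int\rho^3\dot\te^2dx&\le CDZ+C\|\rho\dot\te\|_2\|\na\rho\|_q\|\na\te\|_{2q/(q-2)}\\
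&\le CDZ+CD^{(q-2)/(2q)}Z^{1+2/q}.
\end{aligned}
\end{equation}
For every $\gamma>0$, the right-hand sides of \eqref{c2} and \eqref{c3} are at most $\gamma D_1+C(\gamma)D^2$.

By \eqref{g2},
\[
\Big|\int Q\te\,dx\Big|\le C\|g\|_1^{1/2}\|\te\sqrt g\|_2\le\frac\kappa4\|\na\te\|_2^2+C\|\sr\dot u\|_2^2+C .
\]
So, for $k_1$ large and any $k_2\ge0$, the function
\[
B=k_1(1+\|\sr\dot u\|_2^2)+\frac\kappa2\|\na\te\|_2^2-\int Q\te\,dx+k_2\int\rho^2|\na\te|^2dx
\]
is comparable to $D$. Since $Ck_1\rho^2\le\frac{c_v}2\rho+C'\rho^3$, we may fix $k_2$ large and then $\gamma$ small so that \eqref{c1}--\eqref{c3} yield
\[
B'+cD_1\le CDB .
\]
By Gronwall's inequality and \eqref{first},
\[
\sup_{[t,T]}D+\int_t^TD_1d\tau\le CD(t)\qquad(0\le t\le T).
\]
Integrating in $t$ proves \eqref{second}.
\end{proof}

\begin{lemma}\label{l3}
There is $\eta=\eta(q)\in(0,1)$ such that $\cK=D^{\eta/2}Z^{1-\eta}$ satisfies $\cK\le Z$, $\int_0^t\cK\,d\tau\le Ct^{\eta/2}$, and
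\begin{equation}\label{sup}
\|\na u\|_\infty+\|P\|_\infty+\|\ell^{-1/2}\na^2u\|_q+\ddt\|\rho\|_{W^{1,q}}\le C\cK .
\end{equation}
\end{lemma}
\begin{proof}
Since $D^{1/2}\le Z$, we have $D^{1/2}\le\cK\le Z$, and any bound by $C\cK$ remains true when $\eta$ is decreased. By \eqref{second}, $\cK\le Ct^{-1/2}(tZ^2)^{(1-\eta)/2}$. The integral bound then follows from H\"older's inequality.

By \eqref{sob}, $\|\rho\dot u\|_s\le CZ$. Interpolation, \eqref{cz} and \eqref{pt} now give
\begin{equation}\label{d1}
\|\na G\|_q+\|\na\omega\|_q+\|\na\te\|_q+\|\ell^{-1/2}\te\|_\infty\le C\cK .
\end{equation}

We need to improve the growth rate $\ell^{1/2}$ of $\te$. The function $h=\kappa\Delta\te=c_v\rho\dot\te-Q$ has mean zero. By \eqref{g1} and $[\rho]_2\le C$, it satisfies $[\,|h|\,]_1+\|h\|_2\le CZ$. Write
\[
\kappa(\te(x)-\te(0))=\int\Big(\Gamma(x-y)-\Gamma(-y)-\frac1{2\pi}\log(1+|x|)\Big)h(y)\,dy .
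\]
Let $d$ denote the distance on the torus. The triangle inequality gives
\[
\big|\log(1+d(x,y))-\log(1+|y|)-\log(1+|x|)\big|\le2\min\{\log(1+|x|),\log(1+|y|)\}.
\]
So, by \eqref{green}, the kernel above is bounded by
\[
C\min\{\ell(x),\ell(y)\}+\log_+\frac1{d(x,y)}+\log_+\frac1{|y|}.
\]
Moreover,
\[
\int\min\{\ell(x),\ell(y)\}|h(y)|dy=\int_0^{\ell(x)}\!\!\int_{\{\ell>L\}}|h|\,dy\,dL\le CZ(1+\log\ell(x)).
\]
Since $\te(0)\le CZ$ by \eqref{d1}, we conclude that $\te\le CZ\ell^{\beta/4}$. Take a geometric mean of this bound and \eqref{d1}, with weight $\beta/2$ on the latter. After decreasing $\eta$, we get
\begin{equation}\label{d2}
\te\le C\cK\,\ell^{\beta/2}.
\end{equation}

By \eqref{dec}, $|\rho(x)-\rho(y)|\le C\ell(x)^{-\beta/2}d(x,y)^{\alpha/2}$ when $d(x,y)\le1$. Together with \eqref{dec}, \eqref{d1} and \eqref{d2}, this gives
\[
\|P\|_{C^{\alpha/2}}+\|G\|_{C^{\alpha/2}}+\|\omega\|_{C^{\alpha/2}}\le C\cK .
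\]
The interior Schauder estimate for the div--curl system on unit discs now bounds $\|\na u\|_\infty$.

Since $\nu\na\dv u=\na G+R\rho\na\te+R\te\na\rho$, we also have
\[
\|\ell^{-1/2}\na\dv u\|_q+\|\rho\na\dv u\|_q\le C\cK .
\]
The interior $L^q$ estimate, summed over unit discs, bounds $\|\ell^{-1/2}\na^2u\|_q$. Finally, the continuity equation gives
\[
\ddt\|\rho\|_{W^{1,q}}\le C\|\na u\|_\infty\|\rho\|_{W^{1,q}}+C\|\rho\na\dv u\|_q\le C\cK .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
Choose $M=2C_0$, with $C_0>Y(0)$ as in \eqref{first}. As long as \eqref{boot} holds, Lemmas \ref{l1} and \ref{l3} and \eqref{prop} give
\[
Y(t)\le M/2+Ct,\qquad \|\rho(t)\|_{W^{1,q}}+[\rho(t)]_2\le4N+Ct^{\eta/2},\qquad \int_0^t\|\na u\|_\infty d\tau\le C .
\]
The mass is conserved. By continuity and Lemma \ref{ljo}, the solution exists and satisfies \eqref{boot} up to a time $T^*$ with the stated dependence. The estimates are those of Lemmas \ref{l1}--\ref{l3}.
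\end{proof}

\subsection{Passage to the whole plane}\label{s32}
Let the data be as in Theorem \ref{th1}. Choose $u_0^k\in C_c^\infty$ converging to $u_0$ in $D^1$, and $0\le\te_0^k\in C_c^\infty$ converging to $\te_0$ in $L^2(\rho_0dx)$. By cutting off and mollifying $\rho_0$, choose $0\le\rho_0^k\in C_c^\infty$ with $[\rho_0^k]_2\le4[\rho_0]_2$. We take it so close to $\rho_0$ in $L^1\cap W^{1,q}$ that $\int\rho_0^k(\te_0^k)^2dx\to\int\rho_0\te_0^2dx$ and
\[
(\rho_0^k,\ \rho_0^ku_0^k,\ \rho_0^k\te_0^k)\to(\rho_0,\ \rho_0u_0,\ \rho_0\te_0)\quad\text{in }L^1 .
\]
Take $n_k\to\infty$ so that all supports lie in $\{|x|<n_k\}$. Regard the data as functions on $\mathbb T_{n_k}$, and add sufficiently small positive constants to $\rho_0^k$ and $\te_0^k$. For large $k$, Proposition \ref{pr} applies with one value of $N$. It gives solutions $(\rho^k,u^k,\te^k)$ on a common interval $[0,T^*]$.

On every disc, $\rho^k$ is bounded in $L^\infty_tW^{1,q}_x$ and $\rho^k_t$ in $L^\infty_tL^2_x$. On every disc and for $t\ge t_0>0$, $u^k$ is bounded in $L^2_tW^{2,q}_x$ and $u_t^k=\dot u^k-u^k\cdot\na u^k$ in $L^2_tL^2_x$. Also $\|u^k\|_*\le C$. By the Aubin--Lions lemma, along a subsequence,
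\begin{gather*}
\rho^k\to\rho\ \text{ locally uniformly},\qquad u^k\to u\ \text{ in }L^2(0,T^*;H^1_{\rm loc}),\\
\te^k\rightharpoonup\te\ \text{ in }L^2(0,T^*;H^1_{\rm loc}).
\end{gather*}
The bound on $[\rho^k]_2$ shows that $\rho\in C([0,T^*];L^1)$ and that no mass is lost.

The system is linear in $\te$, so we can pass to the limit in its weak formulation, including the initial data. The bounds of Proposition \ref{pr} are inherited by lower semicontinuity and Fatou's lemma. They imply that every term of \eqref{ns} is locally integrable.

Only the time continuity of $\sr u$ and $\sr\te$ remains. Since $\so U_t\in L^2(0,T^*;L^2)$, we have $\so U\in C([0,T^*];L^2)$. By \eqref{poi}, the norms $\|f\circ X\|_*$ and $\|f\|_*$ are equivalent. Hence \eqref{lag} and \eqref{g2} give
\[
\|\Theta\|_*\le CD^{1/2},\qquad \Big|\int\rho_0\Theta_tf\,dy\Big|\le CD^{1/2}\|f\|_*\quad(f\in D^1).
\]
Let $\mathcal V$ be the image of $D^1$ in $L^2(\rho_0dy)$, with the quotient norm. It is a dense subspace, and we have shown that $\Theta\in L^2(0,T^*;\mathcal V)$ and $\Theta_t\in L^2(0,T^*;\mathcal V')$. The Lions--Magenes lemma \cite{LM} yields $\so\Theta\in C([0,T^*];L^2)$. Thus $\sr u,\sr\te\in C([0,T^*];L^2)$, and the weak formulation identifies their initial values. This proves existence.

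\subsection{Uniqueness}
We work in Lagrangian coordinates, as in \cite{LZ}. Let $(\rho_i,u_i,\te_i)$, $i=1,2$, be strong solutions with the same data. The class \eqref{class} is preserved when the initial time is moved forward, so it suffices to show that they agree on a short interval. We may therefore assume that $t\le1$ and that $\|\na X_i-I\|_\infty$ is as small as we please.

Let $\delta\ge1$ be a common majorant in \eqref{class}; note that $t\delta(t)\le C$. By \eqref{prop}, $\rho_i(t)\in\cR(N)$ for some $N$. So \eqref{poi} and \eqref{g2} show that $\tilde g=g_1\circ X_1+g_2\circ X_2$ satisfies
\begin{equation}\label{e0}
\int\tilde gf^2dy\le C\delta(t)\big(\|\na f\|_2^2+\|\so f\|_2^2\big).
\end{equation}
Put $\hat U=U_1-U_2$, $\hat\Theta=\Theta_1-\Theta_2$, $\xi=|\na X_1-\na X_2|\le1$, and
\begin{gather*}
a(t)=\int_0^t\|\na\hat U\|_2^2d\tau,\qquad b(t)=\sup_{[0,t]}\|\so\hat\Theta\|_2^2,\\
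z=1+\sum_i\big(\|\na u_i\|_\infty+\|P_i\|_\infty+\|\na\te_i\|_{H^1}\big).
\end{gather*}
Then $tz^2\in L^1$, $\|\xi\|_2^2\le ta$, and $b(t)\to0$ as $t\to0$.

Subtract the first equations of \eqref{lag} and test with $\hat U\in D^1$. This gives
\[
\ddt\|\so\hat U\|_2^2+\mu\|\na\hat U\|_2^2\le Cz^2\|\xi\|_2^2+C\|\so\hat\Theta\|_2^2\le Ctz^2a+Cb .
\]
By Gronwall's inequality,
\begin{equation}\label{e1}
\|\so\hat U\|_2^2+a(t)\le Ctb(t),\qquad \|\xi\|_2^2\le Ct^2b(t).
\end{equation}

The source terms in the second equations of \eqref{lag} differ by at most
\[
C\sqrt{\tilde g}\,(|\na\hat U|+z\xi)+C\|\na u_1\|_\infty\rho_0|\hat\Theta| .
\]
Testing with $\hat\Theta$ and using \eqref{e0}, we get
\begin{equation}\label{e2}
c_v\ddt\|\so\hat\Theta\|_2^2+\kappa\|\na\hat\Theta\|_2^2\le C\|\xi\na\Theta_2\|_2^2+C\delta\big(\|\na\hat U\|_2^2+z^2\|\xi\|_2^2\big)+C(1+\|\na u_1\|_\infty)b .
\end{equation}
Since $\delta$ is nonincreasing and $a(\tau)\le C\tau b(t)$ for $\tau\le t$, we have
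\[
\int_0^t\delta\|\na\hat U\|_2^2d\tau\le Cb(t)\int_0^t\delta\,d\tau ,
\]
which can be absorbed for small $t$. By \eqref{e1}, $\delta z^2\|\xi\|_2^2\le Ctz^2b$. For the first term we use Yudovich's argument \cite{Y}: for every $p\ge2$,
\[
\|\xi\na\Theta_2\|_2^2\le\|\xi\|_2^{2-2/p}\|\na\Theta_2\|_{2p}^2\le Cp\,tz^2b^{1-1/p}.
\]

So, for small $t$, there is $\psi\in L^1$ independent of $p$ with $b(t)\le p\int_0^t\psi b^{1-1/p}d\tau$. It follows that $b(t)\le(\int_0^t\psi\,d\tau)^p$. Letting $p\to\infty$ gives $b=0$ on a short interval. There \eqref{e1}, \eqref{e2} and \eqref{poi} yield $\hat U=0$ and $\hat\Theta=0$, so the flows and the solutions coincide. Theorem \ref{th1} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}\label{s4}
We first select regions that carry too much mass.

\begin{lemma}\label{lsel}
If $[\rho_0]_1<\infty$ and $[\rho_0]_2=\infty$, there are $L_j\to\infty$ such that the sets $S_j=\{L_j\le\ell<2L_j\}$ and their masses $m_j=\int_{S_j}\rho_0dx$ satisfy
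\[
\Lambda_j:=m_jL_j^2\to\infty,\qquad \int_{\{\ell\ge L_j/2\}}\rho_0\,dx\le32m_j .
\]
\end{lemma}
\begin{proof}
Let $a_k=\int_{\{\ell\ge2^k\}}\rho_0dx$. Then $a_k\le C2^{-k}$ and $\sup_k4^ka_k=\infty$. Given $i$ with $4^ia_i$ large, let $k$ maximize $a_k\min\{8^{k-i},2^{(k-i)/2}\}$. Comparison with the index $i$ gives $4^ka_k\ge4^ia_i$, so $k$ is large. Comparison with $k\pm1$ gives $a_{k-1}\le8a_k$ and $a_{k+1}\le a_k/\sqrt2$. Hence $a_k-a_{k+1}\ge a_k/4$, and $L=2^k$ has the required properties.
\end{proof}

Put $V_j^2=\Lambda_j^{-1/5}L_j$. Since $\Lambda_j\le CL_j$, we have $V_j\to\infty$. After passing to a subsequence we may assume that
\[
L_1\ge4,\qquad L_{j+1}\ge16L_j,\qquad V_{j+1}\ge8V_j,\qquad \sum_j\Lambda_j^{-1/5}<\infty .
\]
Fix $\zeta\in C_c^\infty((1/2,4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,2]$, and define
\[
u_0=\sum_jV_j\,\zeta(\ell/L_j)\,(1,0).
\]
The summands are smooth and have disjoint supports. For every $k$,
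\[
\|\na u_0\|_{H^k}^2\le C_k\sum_jV_j^2/L_j<\infty ,
\]
and $\so u_0\in L^2$ by \eqref{hs}. Moreover,
\begin{equation}\label{f0}
|u_0|=V_j\ \text{ on }S_j,\qquad \{|u_0|>V_j/8\}\subset\{\ell\ge L_j/2\}.
\end{equation}

Suppose that a strong solution exists on $[0,T]$. From now on the constants may depend on this solution, but not on $j$. We take $j$ large and drop it from the notation.

\begin{lemma}\label{lper}
Let $t_1=c_1mV^2$ with $c_1$ small. For $0<t\le t_1$,
\begin{equation}\label{f1}
\int_{\{|u|>V/4\}}\rho\,dx\le Cm,
\end{equation}
and $|u|\ge V/2$ on a set $\Sigma_t\subset\{\ell\le CL\}$ with $|\Sigma_t|\ge cL^{-2}$.
\end{lemma}
\begin{proof}
Since $mL\le C$, we have $t_1\le C\Lambda^{-1/5}<T$. From $\sr\dot u\in L^2(0,T;L^2)$ we get $\int\rho_0|U(t)-u_0|^2dy\le Ct$. So, if $c_1$ is small, the set where $|U(t)-u_0|>V/8$ has $\rho_0$-mass at most $m/2$ for $t\le t_1$. Now \eqref{f1} follows from \eqref{f0} and Lemma \ref{lsel}.

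Let $\Sigma_t$ be the image under the flow of $S\cap\{|U(t)|\ge V/2\}$. It lies in $\{\ell\le CL\}$ and carries a mass of at least $m/2\ge L^{-2}$. As $\rho$ is bounded, $|\Sigma_t|\ge cL^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose a smooth function $\psi$ with values in $[0,1]$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Set
\[
\chi(u)=\psi(|u|/V)^2,\qquad \mathcal J(t)=\int\chi(u)|\na u|^2dx .
\]
Then
\begin{equation}\label{f2}
\|\na\chi(u)\|_2^2\le CV^{-2}\mathcal J .
\end{equation}

\emph{Step 1. A lower bound for $\mathcal J$.} Since $\|u\|_{L^2(B_1)}\le C$ and $V$ is large, $\chi(u)$ vanishes on at least half of $B_1$. Hence $\|\chi(u)\|_*\le C\|\na\chi(u)\|_2$. By Lemma \ref{lper}, $h=|\Sigma_t|^{-1}\mathbf 1_{\Sigma_t}$ satisfies $[h]_1+\|h\|_2\le CL$. As $\chi(u)=1$ on $\Sigma_t$, \eqref{hs} and \eqref{f2} give $1\le CLV^{-2}\mathcal J$. Thus
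\begin{equation}\label{f3}
\int_{t_1/2}^{t_1}\mathcal J\,dt\ge c\,mV^4/L .
\end{equation}

\emph{Step 2. An upper bound for $\mathcal J$.} We have
\[
F(\na u)=\mu|\na u|^2+(\mu+\lambda)(\dv u)^2-2\mu\det\na u .
\]
Moreover, $\int\chi(u)\det\na u\,dx=0$. Indeed, for $u\in C_c^\infty$ the integrand is the Jacobian of $(\Psi(u),u^2)$, where $\partial_1\Psi=\chi$ and $u^2$ is the second component of $u$. The general case follows by density in $D^1$.

Now test the temperature equation with $\chi(u)$. This is legitimate because $\chi(u)$ is bounded, $\rho\dot\te$ and $Q$ are integrable, and there are cutoffs tending to $1$ whose gradients tend to $0$ in $L^2$. We obtain
\begin{equation}\label{f4}
\mu\mathcal J\le\kappa\int\na\te\cdot\na\chi(u)dx+\int P\dv u\,\chi(u)dx+c_v\int\rho\dot\te\chi(u)dx .
\end{equation}
By \eqref{f2}, the first term is at most $\frac\mu2\mathcal J+CV^{-2}\|\na\te\|_2^2$. By \eqref{f1},
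\[
\int\rho\te\chi(u)dx\le Cm^{1/2}\|\sr\te\|_2\le Cm^{1/2},
\]
so the second term is at most $Cm^{1/2}\|\na u\|_\infty$. For the third term we integrate by parts in time along particle paths:
\[
\int_{t_1/2}^{t_1}\!\int\rho\dot\te\chi(u)\,dx\,dt\le Cm^{1/2}+\frac CV\int_{t_1/2}^{t_1}\|\sr\te\|_2\|\sr\dot u\|_2dt\le Cm^{1/2}+\frac{Ct_1^{1/2}}V\le Cm^{1/2}.
\]
Integrating \eqref{f4} therefore gives
\begin{equation}\label{f5}
\int_{t_1/2}^{t_1}\mathcal J\,dt\le CV^{-2}+Cm^{1/2}.
\end{equation}

Multiply \eqref{f3} and \eqref{f5} by $L$, and recall that $V^2=\Lambda^{-1/5}L$ and $m=\Lambda L^{-2}$. We find
\[
c\Lambda_j^{3/5}\le C\Lambda_j^{1/5}+C\Lambda_j^{1/2},
\]
which is false for large $j$. Hence no strong solution exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency is Theorem \ref{th1}. Conversely, suppose that a strong solution exists for every $u_0\in D^1$. Then $D^1\subset L^2(\rho_0dx)$, and this inclusion is continuous by the closed graph theorem. The function $f=\min\{\ell,L\}$ has $\|f\|_*^2\le CL$, so $[\rho_0]_1<\infty$. Theorem \ref{th2} now forces $[\rho_0]_2<\infty$.
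\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Br} J. S. Bradley, Hardy inequalities with mixed norms, Canad. Math. Bull. 21 (1978), 405--408.
\bibitem{CZ} H. Chen, X. Zhong, Local well-posedness to the 2D Cauchy problem of full compressible magnetohydrodynamic equations with vacuum at infinity, arXiv:2201.09235.
\bibitem{CK} Y. Cho, H. Kim, Existence results for viscous polytropic fluids with vacuum, J. Differential Equations 228 (2006), 377--411.
\bibitem{FSW} X. Fan, X. Song, X. Wang, The global well-posedness and large time behavior of two-dimensional full compressible Navier--Stokes systems with the far-field vacuum, arXiv:2611.36125.
\bibitem{FWZ} E. Feireisl, H. Wen, C. Zhu, On Nash's conjecture for models of viscous, compressible, and heat conducting fluids, Math. Ann. 390 (2024).
\bibitem{GL} H. Gong, J. Li, X.-G. Liu, X. Zhang, Local well-posedness of isentropic compressible Navier--Stokes equations with vacuum, arXiv:1905.07851.
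\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{Hu} X. Huang, On local strong and classical solutions to the three-dimensional barotropic compressible Navier--Stokes equations with vacuum, arXiv:1905.11809.
\bibitem{JO} S. Jiang, Y. Ou, A blow-up criterion for compressible viscous heat-conductive flows, Acta Math. Sci. Ser. B 30 (2010); arXiv:1006.2429.
\bibitem{LXZ} S. Lai, H. Xu, J. Zhang, Well-posedness and exponential decay for the Navier--Stokes equations of viscous compressible heat-conductive fluids with vacuum, arXiv:2103.16332.
\bibitem{LS} Q. Lei, X. Song, Large-time behavior and incompressible limit of global strong solutions to the two-dimensional full compressible Navier--Stokes equations with large bulk viscosity and far-field vacuum, arXiv:2612.41129.
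\bibitem{LL} J. Li, Z. Liang, On classical solutions to the Cauchy problem of the two-dimensional barotropic compressible Navier--Stokes equations with vacuum, arXiv:1306.4752.
\bibitem{LZ} J. Li, Y. Zheng, Local existence and uniqueness of heat conductive compressible Navier--Stokes equations in the presence of vacuum without initial compatibility conditions, J. Math. Fluid Mech. 25 (2023).
\bibitem{LiS} Z. Liang, J. Shuai, Existence of strong solution for the Cauchy problem of fully compressible Navier--Stokes equations in two dimensions, Discrete Contin. Dyn. Syst. Ser. B 26 (2021).
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.
\bibitem{Na} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, Bull. Soc. Math. France 90 (1962), 487--497.
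\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.
\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967), 473--483.
\bibitem{W} X. Wang, On existence and blowup criterion of strong solutions to Cauchy problem of 2D full compressible Navier--Stokes system with vacuum, arXiv:2212.13343.
\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
\end{thebibliography}
\end{document}
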